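\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\DeclareMathOperator{\GRID}{GRID}

\title{Almost isometric grids in dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    Every subset of $\{1,\ldots,N\}^d$ of density $\delta$ contains a copy of the grid $\{1,\ldots,k\}^d$ with distortion at most $1+\eps$, provided that $N$ is large.
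    Karamanlis and Kravaris asked how large $N$ has to be, and how the answer for paths depends on $\eps$.
    We prove that for $\delta\leq 1/2$ and large $k$ the threshold is $N=\delta^{-\Theta(k^d)}$, with constants independent of $\eps$ throughout the range $(\log k)^{1/d}/k\leq\eps\leq 1$.
    For paths we determine the exponent asymptotically: the threshold is $N=\delta^{-(\log 2+o(1))k/(1+\eps)}$.
    We also obtain the corresponding sharp bounds for the Assouad dimension of sets which contain no such copy.
\end{abstract}
\maketitle

\section{Introduction}
A dense subset of a large grid contains smaller grids, and the meaning of ``large'' depends on how faithful the copy is required to be.

If we insist on an exact homothetic copy, then existence is the multidimensional Szemer\'edi theorem of Furstenberg \& Katznelson \cite{FK}, for which sharp bounds are unknown.
If a small error is allowed, then existence is elementary: a set which contains no approximate grid has holes at every location and scale, and the holes force its density to decay polynomially.
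This observation has been made in Ramsey theory \cite{Dum,RS} and also in fractal geometry, where the rate of decay is measured by the Assouad dimension \cite{FSaY,FShY,FY}.

In this paper, we measure the error by bi-Lipschitz distortion, and we determine the rate of decay.
One might expect that a smaller distortion makes grids easier to avoid, since smaller holes then become relevant.
Our results show that, over a wide range of distortions, the small holes are of essentially no help.

\subsection{Grids with small distortion}
Write $[k]=\{1,\ldots,k\}$, and equip $\R^d$ and its subsets with the $\ell_1$ norm $\|\cdot\|$.
\begin{definition}\label{d:copy}
    Let $\eps>0$.
    A set $E\subset\R^d$ \emph{contains a $(1+\eps)$-copy of $[k]^d$} if there are a map $f\colon[k]^d\to E$ and a number $r>0$ such that
    \begin{equation}\label{e:copy}
        r\|x-y\|\leq\|f(x)-f(y)\|\leq(1+\eps)r\|x-y\|\qquad\text{for all }x,y\in[k]^d.
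    \end{equation}
    For $0<\delta<1$, we let $\GRID_d(1+\eps,k,\delta)$ denote the least $N$ such that every $E\subset[N]^d$ with $\#E\geq\delta N^d$ contains a $(1+\eps)$-copy of $[k]^d$.
\end{definition}
The problem of estimating this quantity for fixed $d$ was posed by Karamanlis \& Kravaris \cite[Question~10.6]{KK} in their study of density theorems for metric embeddings.
They also ask, in \cite[\S10]{KK}, how the answers to the corresponding problems for paths and for trees depend on $\eps$.
Paths are the case $d=1$; we do not consider trees.

Logarithms are natural unless a base is indicated.
The constants implicit in $\lesssim$ and $\approx$ depend only on $d$.

\subsection{Bounds from approximate progressions}
The closest earlier work concerns a more rigid notion of approximation, in which each point must lie within distance $\eps r$ of the corresponding point of an exact grid with spacing $r$.
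For small $\eps$, such a configuration is a $(1+O(\eps))$-copy.
If a set contains no such configuration, then whenever a cube is divided into about $(k/\eps)^d$ equal cells, one of the cells is empty.
Iterating this gives
\begin{equation}\label{e:old}
    \log\GRID_d(1+\eps,k,\delta)\lesssim(k/\eps)^d\log(k/\eps)\log(1/\delta)
\end{equation}
for $k\geq2$, $\eps\leq 1$ and $\delta\leq1/2$.
Arguments of this kind are due to Dumitrescu \cite{Dum} and Fraser--Saito--Yu \cite{FSaY}.

On the line, more is known.
Fraser--Shmerkin--Yavicoli \cite{FShY} proved that a set without $\eps$-approximate progressions of length $k$ has dimension at most $1-c/(k\log(1/\eps))$, while Cantor sets give examples of dimension $1-O(1/k)$ \cite{FSaY}.
Thus for $d=1$ and fixed $\eps$ the correct power of $k$ was already understood, but the upper and lower bounds move apart as $\eps$ decreases.

\subsection{Sharp bounds for grids and paths}
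Our first result determines the order of $\log\GRID_d$ in every dimension.
\begin{itheorem}\label{it:grid}
    Let $d\in\N$, $k\geq64d^2$, $0<\eps\leq1$ and $0<\delta<1$.
    If $\eps\geq(\log k)^{1/d}/k$, then
    \begin{equation}\label{e:main}
        \log\GRID_d(1+\eps,k,\delta)\approx\log k+k^d\log(1/\delta).
    \end{equation}
    For all $0<\eps\leq 1$, the lower bound in \eqref{e:main} holds, and
    \begin{equation}\label{e:general}
        \log\GRID_d(1+\eps,k,\delta)\lesssim\log(k/\eps)+\bigl(k^d+\min\{k,1/\eps\}^d\log(1/\eps)\bigr)\log(1/\delta).
    \end{equation}
\end{itheorem}
The constants in \eqref{e:main} do not depend on $\eps$, so that both the factor $\eps^{-d}$ and the factor $\log(k/\eps)$ in \eqref{e:old} disappear.
For paths, we can identify the constant, and with it the exact dependence on the distortion.
\begin{itheorem}\label{it:path}
    Let $\eps>0$ be fixed or, more generally, let $\eps=\eps(k)$ satisfy
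    \begin{equation}\label{e:range}
        \lim_{k\to\infty}\frac{k\min\{\eps,1/\eps\}}{\log k}=\infty.
    \end{equation}
    Then as $k\to\infty$, uniformly in $0<\delta\leq1/2$,
    \begin{equation*}
        \log\GRID_1(1+\eps,k,\delta)=(\log2+o(1))\,\frac{k}{1+\eps}\,\log(1/\delta).
    \end{equation*}
\end{itheorem}
In other words, the construction in which one repeatedly removes middle intervals is asymptotically optimal.

The upper bounds come from studying the complement of a set without copies, which must \emph{block} every copy at every scale.
There are three steps.
\begin{enumerate}
    \item By submultiplicativity of covering numbers, it is enough to bound from below the measure of a set which blocks copies over a short range of scales.
    \item A copy with spacing $r$ can be shifted by a whole period over a distance of about $r/\eps$.
        It can therefore be steered around scattered obstacles, and is blocked only if obstacles of total volume comparable to $r^d$ lie in one window of side about $r/\eps$.
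    \item Since these windows are much smaller than the copy, the windows belonging to different scales are mostly disjoint.
        The costs of blocking at different scales must then be added together.
\end{enumerate}
\begin{remark}
    For fixed $\eps>1$ and $k\geq32d^2(1+\eps)$, the estimate \eqref{e:main} remains true if the constant in the lower bound is allowed to depend on $\eps$.
    The upper bound follows from the case $\eps=1$, and the lower bound from Example~\ref{ex:runs}.
    Thus the order of $\log\GRID_d$ is determined for every fixed $\eps>0$.
\end{remark}

\subsection{Assouad dimension of sets without grids}
The same proofs apply to subsets of $\R^d$.
The \emph{Assouad dimension} $\dimA E$ is the infimum of those $s\geq0$ for which there is a $C>0$ such that, for all $0<r\leq R$, the intersection of $E$ with any ball of radius $R$ can be covered by $C(R/r)^s$ balls of radius $r$.
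Set
\begin{equation*}
    s_d(k,\eps)=\sup\bigl\{\dimA E:E\subset\R^d\text{ contains no $(1+\eps)$-copy of }[k]^d\bigr\}.
\end{equation*}
\begin{itheorem}\label{it:dim}
    The following hold.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item\label{im:dim-grid} If $k\geq64d^2$ and $(\log k)^{1/d}/k\leq\eps\leq1$, then $d-s_d(k,\eps)\approx k^{-d}$.
        \item\label{im:dim-path} If \eqref{e:range} holds, then $1-s_1(k,\eps)=(1+o(1))\dfrac{1+\eps}{k\log2}$ as $k\to\infty$.
    \end{enumerate}
\end{itheorem}
Some lower bound on $\eps$ is necessary in these results: for fixed $k\geq3$, Behrend-type constructions show that $s_1(k,\eps)\to1$ as $\eps\to0$ \cite{FShY}; see also \cite{RS}.
We do not know where the dependence on $\eps$ first appears.
When $\eps<(\log k)^{1/d}/k$, our bounds leave a gap of a factor at most $O(\log(1/\eps))$.
We also do not determine the leading constant when $d\geq2$.

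\section{Reduction to a bounded range of scales}\label{s:sparse}
In this section, we reduce the upper bounds to an estimate involving finitely many scales.

By a \emph{cube} we mean a set $z+[0,\ell)^d$.
We write $\D_j(Q)$ for the partition of a cube $Q$ into $2^{jd}$ equal cubes, and $|\cdot|$ for Lebesgue measure.
\begin{definition}
    Let $b\in\N$ and $0<\sigma<1$.
    A set $E\subset\R^d$ is \emph{$(b,\sigma)$-sparse} if for every cube $Q$, at most $(1-\sigma)2^{bd}$ members of $\D_b(Q)$ meet $E$.
\end{definition}
The next lemma is the usual submultiplicativity of localized covering numbers; see \cite[\S3.2]{KR} for a general treatment in the context of the Assouad dimension.
\begin{lemma}\label{l:sparse}
    Let $E\subset\R^d$ be $(b,\sigma)$-sparse.
    Then $\dimA E\leq d-\sigma/(b\log2)$.
    If moreover $E\subset[N]^d$ and $\#E\geq\delta N^d$, then
    \begin{equation*}
        \log_2N\leq\frac{b}{\sigma}\log(1/\delta)+(d+1)b+\log_2(1/\sigma).
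    \end{equation*}
\end{lemma}
\begin{proof}
    By induction on $j$, for every cube $Q$ at most $e^{-\sigma j}2^{jbd}$ members of $\D_{jb}(Q)$ meet $E$.
    This gives the first claim.

    For the second claim, we may assume that $\sigma N\geq1$.
    Take $Q=[1,N+1)^d$ and $j=\lfloor b^{-1}\log_2(\sigma N)\rfloor$.
    Each member of $\D_{jb}(Q)$ has side $\ell\geq1/\sigma$, so it contains at most $(\ell+1)^d\leq e^{d\sigma}\ell^d$ integer points.
    Hence $\delta\leq e^{(d-j)\sigma}$, which means that $j\leq d+\sigma^{-1}\log(1/\delta)$.
    Since $\log_2(\sigma N)<(j+1)b$, the claim follows.
\end{proof}
The property of containing no copy is invariant under translations and dilations.
To show that all sets with this property are sparse, it therefore suffices to consider the cube $Q=[0,1)^d$.

\section{Blocking sets for grids}\label{s:grid}
In this section, we prove that sets without copies of $[k]^d$ are sparse, with the parameters needed for Theorem~\ref{it:grid}.
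Throughout the section, fix $k\geq2$ and $0<\eps\leq1$, and set
\begin{equation*}
    m=\lceil6d/\eps\rceil\qquad\text{and}\qquad a=\max\bigl\{0,\lfloor\log_2(k/m)\rfloor\bigr\}.
\end{equation*}
Note that
\begin{equation}\label{e:a}
    \min\{k,m\}\leq2^{-a}k\lesssim\min\{k,1/\eps\}.
\end{equation}

\subsection{Random deformations of a grid}
We only need copies which are small Lipschitz perturbations of an exact grid.
\begin{definition}
    Let $Q$ be a cube of side $\ell$ and let $r=\ell/k$.
    A \emph{bent grid in $Q$} is a map $f\colon\{0,\ldots,k-1\}^d\to Q$ such that
    \begin{equation*}
        \|f(x)-f(y)-r(x-y)\|\leq\frac{\eps}{6}r\|x-y\|\qquad\text{for all }x,y.
    \end{equation*}
    A Borel set $F$ \emph{blocks} $Q$ if it meets the image of every bent grid in $Q$.
\end{definition}
We use the Lov\'asz local lemma in the following form \cite[Corollary~5.1.2]{AS}.
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $n-1$ of the others.
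If $epn\leq1$, then with positive probability none of the events occurs.
\begin{lemma}\label{l:window}
    There is a constant $c_d\in(0,1)$ such that, if $F$ blocks $Q$, then some $W\in\D_a(Q)$ satisfies $|F\cap W|\geq c_dk^{-d}|Q|$.
\end{lemma}
\begin{proof}
    We may assume that $Q=[0,k)^d$, so that $r=1$.
    Let $(U_v)_{v\in\Z^d}$ be independent and uniformly distributed in $[0,1)^d$.
    Let $u\colon\R^d\to[0,1)^d$ be the function with $u(v)=U_v$ which, on each unit cell of $\Z^d$, is affine in each variable separately.
    Define
    \begin{equation*}
        f(x)=x+u(x/m)\qquad\text{for }x\in\{0,\ldots,k-1\}^d.
    \end{equation*}
    Each coordinate of $u$ is $1$-Lipschitz with respect to $\|\cdot\|$.
    Since $d/m\leq\eps/6$, the map $f$ is always a bent grid in $Q$.

    The vector $u(x/m)$ is a convex combination of $2^d$ of the vectors $U_v$, and one of the coefficients is at least $2^{-d}$.
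    Conditioning on the other vectors, we see that the law of $f(x)$ has density at most $2^{d^2}$.
    This law is carried by $x+[0,1)^d$.

    For $v\in\Z^d$, let $W_v=Q\cap m(v+[0,1)^d)$, and let $B_v$ be the event that $f(x)\in F$ for some $x\in W_v\cap\Z^d$.
    The cubes $x+[0,1)^d$ with $x\in W_v\cap\Z^d$ partition $W_v$, so
    \begin{equation*}
        \mathbb{P}(B_v)\leq2^{d^2}|F\cap W_v|.
    \end{equation*}
    The event $B_v$ depends only on the vectors $U_{v'}$ with $v'\in v+\{0,1\}^d$.
    It is therefore mutually independent of all but at most $3^d-1$ of the other events.
    Since $F$ blocks $Q$, one of the events always occurs.
    By the local lemma, there is a $v$ with $|F\cap W_v|>(e3^d2^{d^2})^{-1}$.

    Finally, by \eqref{e:a}, the sides of $W_v$ have length at most $2^{-a}k$.
    Hence $W_v$ meets at most $2^d$ members of $\D_a(Q)$, and the lemma holds with $c_d=(e6^d2^{d^2})^{-1}$.
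\end{proof}

\subsection{Adding the contributions of different scales}
We next show that the windows given by Lemma~\ref{l:window} overlap very little until they fill a definite proportion of the cube.
\begin{proposition}\label{p:block-grid}
    Let $T\in\N$ and $Q_0=[0,1)^d$.
    Suppose that $F\subset Q_0$ blocks every $Q\in\D_j(Q_0)$ for $0\leq j<T$.
    Then
    \begin{equation*}
        |F|\geq\frac{c_d}{4}k^{-d}\min\{T,2^{ad}\}.
    \end{equation*}
\end{proposition}
\begin{proof}
    Write $\tau=2^{-ad}$.
    For each $Q$ as in the statement, Lemma~\ref{l:window} gives a cube $W(Q)\in\D_a(Q)$ with
    \begin{equation}\label{e:window-density}
        |F\cap W(Q)|\geq c_dk^{-d}\tau^{-1}|W(Q)|.
    \end{equation}
    Let $V_j$ be the union of the cubes $W(Q)$ with $Q\in\D_j(Q_0)$, so that $|V_j|=\tau$.

    Let $i<j$, and let $W$ be one of the cubes forming $V_i$; thus $W\in\D_{i+a}(Q_0)$.
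    If $j\geq i+a$, then $W$ is a union of members of $\D_j(Q_0)$, and $|W\cap V_j|=\tau|W|$.
    Otherwise $W$ lies in a single member of $\D_j(Q_0)$.
    It then meets at most one of the cubes forming $V_j$, and $|W\cap V_j|\leq2^{-(j-i)d}|W|$.
    In either case, summing over $W$ gives $|V_i\cap V_j|\leq\tau^2+2^{-(j-i)}\tau$.
    Therefore
    \begin{equation*}
        \int\sum_{j<T}\mathbf{1}_{V_j}=T\tau\qquad\text{and}\qquad\int\Bigl(\sum_{j<T}\mathbf{1}_{V_j}\Bigr)^2\leq(T\tau)^2+3T\tau.
    \end{equation*}
    By the Cauchy--Schwarz inequality, $V=\bigcup_{j<T}V_j$ satisfies $|V|\geq\frac14\min\{T\tau,1\}$.

    The cubes $W(Q)$ are dyadic, so those which are maximal under inclusion partition $V$.
    Summing \eqref{e:window-density} over the maximal cubes gives $|F|\geq c_dk^{-d}\tau^{-1}|V|$, as required.
\end{proof}

\subsection{Sparseness of sets without grids}
\begin{proposition}\label{p:sparse-grid}
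    There are $b\in\N$ and $\sigma\in(0,1)$ with $b\approx\log(k/\eps)$, $\sigma\gtrsim k^{-d}$ and
    \begin{equation}\label{e:ratio-grid}
        \frac{b}{\sigma}\lesssim k^d+\min\{k,1/\eps\}^d\log(1/\eps)
    \end{equation}
    such that every $E\subset\R^d$ which contains no $(1+\eps)$-copy of $[k]^d$ is $(b,\sigma)$-sparse.
\end{proposition}
\begin{proof}
    Let $T=\lceil\log_2(12dk/\eps)\rceil$ and $b=2T$.
    Let $F$ be the union of those members of $\D_b(Q_0)$ which miss $E$.
    We claim that $F$ blocks every $Q\in\D_j(Q_0)$ with $j<T$.

    Suppose instead that $f$ is a bent grid in such a cube whose image misses $F$, and write $r=2^{-j}/k$.
    For each $x$ there is a point $g(x)\in E$ with $\|g(x)-f(x)\|\leq d2^{-2T}\leq\eps r/12$.
    Since distinct integer points are at distance at least $1$,
    \begin{equation*}
        \|g(x)-g(y)-r(x-y)\|\leq\frac{\eps}{3}r\|x-y\|\qquad\text{for all }x,y.
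    \end{equation*}
    As $(1+\eps/3)/(1-\eps/3)\leq1+\eps$, this gives a $(1+\eps)$-copy of $[k]^d$ in $E$, a contradiction.

    By Proposition~\ref{p:block-grid}, $E$ is $(b,\sigma)$-sparse with $\sigma=\frac{c_d}{4}k^{-d}\min\{T,2^{ad}\}$.
    By \eqref{e:a},
    \begin{equation*}
        \frac{b}{\sigma}\lesssim k^d+(2^{-a}k)^dT\lesssim k^d+\min\{k,1/\eps\}^d\log(k/\eps).
    \end{equation*}
    Now $\log(k/\eps)=\log(\eps k)+2\log(1/\eps)$.
    The term $\log(\eps k)$ is non-positive if $\eps k\leq1$, and otherwise $\eps^{-d}\log(\eps k)\leq k^d$.
    This proves \eqref{e:ratio-grid}.
\end{proof}

\section{Blocking sets for paths}\label{s:path}
In this section, we take $d=1$ and replace each step of Section~\ref{s:grid} by one which loses no constant factor.
We allow any $\eps>0$, and write $\lambda=1+\eps$.

\subsection{Reachable points}
An \emph{$(r,\lambda)$-chain} is a finite increasing sequence of real numbers whose consecutive differences lie in $[r,\lambda r]$.
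A chain with $k$ points satisfies \eqref{e:copy}.

A single hole of length greater than $\lambda r$ cannot be crossed by an $(r,\lambda)$-chain.
The following lemma says that any obstruction must have nearly this much mass inside a short window.
\begin{lemma}\label{l:chain}
    Let $0<\eta<1$ and $n=\lceil2\lambda/(\eta\eps)\rceil$.
    Let $I$ be a bounded open interval, let $F\subset I$ be open, and let $r>0$ satisfy
    \begin{equation}\label{e:room}
        |I|\geq(k+\lambda)r+\frac{\lambda}{\eps}|F|.
    \end{equation}
    If $I\setminus F$ contains no $(r,\lambda)$-chain with $k$ points, then there is an open interval $J\subset I$ with
    \begin{equation*}
        |J|\leq n\lambda r\qquad\text{and}\qquad|F\cap J|\geq(1-\eta)\lambda r.
    \end{equation*}
\end{lemma}
\begin{proof}
    Write $I=(\alpha,\beta)$.
    Let $A$ be the set of last points of those $(r,\lambda)$-chains in $\R\setminus F$ whose first point is at most $\alpha$.
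    We allow chains with one point, so $(-\infty,\alpha]\subset A$.
    Every point of $A\cap(\alpha,\alpha+jr]$ can be reached in at most $j$ steps, so $A$ is closed by compactness.
    Set
    \begin{equation*}
        U=\R\setminus A\qquad\text{and}\qquad Z=\{z\in\R:[z-\lambda r,z-r]\subset U\}.
    \end{equation*}
    Then $U\subset(\alpha,\infty)$.
    A point outside $F\cup Z$ can be reached in one step from $A$, so
    \begin{equation}\label{e:UFZ}
        U\subset F\cup Z.
    \end{equation}
    Write $g(y)=|U\cap(y-\lambda r,y)|$.
    The set of $y$ with $(y-\lambda r,y)\subset U$ is closed and bounded below.
    Let $y_0$ be its least element, with $y_0=\infty$ if the set is empty.

    We first establish two inequalities for real numbers $x<y\leq y_0$.
    Since $Z-\lambda r\subset U$, it follows from \eqref{e:UFZ} that
    \begin{equation}\label{e:growth}
        g(y)-g(x)=|U\cap(x,y)|-|U\cap(x-\lambda r,y-\lambda r)|\leq|F\cap(x,y)|.
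    \end{equation}
    Next, if $z\in Z\cap(x,y)$, then $[z-\lambda r,z-r]$ lies in a component of $U\cap(x-\lambda r,y)$.
    By the choice of $y_0$, such a component has length $t\leq\lambda r$.
    It accounts for a set of points $z$ of measure at most $\max\{t-\eps r,0\}\leq t/\lambda$.
    Thus $|Z\cap(x,y)|\leq\lambda^{-1}(g(x)+|U\cap(x,y)|)$.
    Using \eqref{e:UFZ} again and rearranging, we obtain
    \begin{equation}\label{e:total}
        |U\cap(x,y)|\leq\frac{\lambda|F\cap(x,y)|+g(x)}{\eps}.
    \end{equation}

    We now show that $y_0\leq\beta$.
    If not, there is a point $x_0\in A\cap(\beta-\lambda r,\beta)$.
    As long as $x_i>\alpha$, let $x_{i+1}$ be the largest point of $A$ which is at most $x_i-r$.
    Since $x_i$ has a predecessor in some chain, $r\leq x_i-x_{i+1}\leq\lambda r$.
    Let $j$ be the first index with $x_j\leq\alpha$.
    Then $x_{j-1},\ldots,x_0$ is a chain in $I\setminus F$, so $j<k$.
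    The intervals $(x_{i+1},x_i-r)$ with $i<j$ are disjoint subsets of $U\cap I$.
    Therefore, by \eqref{e:total} and the fact that $g(\alpha)=0$,
    \begin{equation*}
        |I|-\lambda r<x_0-x_j\leq jr+|U\cap I|\leq kr+\frac{\lambda}{\eps}|F|.
    \end{equation*}
    This contradicts \eqref{e:room}.

    Finally, let $J=I\cap(y_0-n\lambda r,y_0)$, and suppose that $|F\cap J|<(1-\eta)\lambda r$.
    By \eqref{e:total},
    \begin{equation*}
        \sum_{i=0}^{n-1}g(y_0-i\lambda r)=|U\cap(y_0-n\lambda r,y_0)|\leq\frac{2\lambda^2r}{\eps}\leq n\eta\lambda r.
    \end{equation*}
    Hence $g(x)\leq\eta\lambda r$ for some $x\in(y_0-n\lambda r,y_0]$.
    But $g(y_0)=\lambda r$, so \eqref{e:growth} gives $|F\cap(x,y_0)|\geq(1-\eta)\lambda r$, a contradiction.
\end{proof}

\subsection{Binary splitting}
Removing a window from an interval leaves at most two intervals.
This is the source of the constant $\log2$, as in the theorem of de Bruijn \& Erd\H{o}s \cite{dBE} on the largest gap of a sequence of points on a circle.
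\begin{proposition}\label{p:block-path}
    Let $0<\eta<1/6$, $T\in\N$ and $k\geq\lambda/\eta$.
    Suppose that an open set $F\subset(0,1)$ meets every $(r,\lambda)$-chain with $k$ points in $(0,1)$, for every $r\geq\eta2^{-T}/(2k)$.
    Then
    \begin{equation*}
        |F|\geq\min\Bigl\{\frac{\eta^2\eps}{5\lambda},\ (1-5\eta)\frac{\lambda T}{k}\Bigr\}.
    \end{equation*}
\end{proposition}
\begin{proof}
    Assume that $|F|\leq\eta^2\eps/(5\lambda)$.
    Call an open interval $I\subset(0,1)$ \emph{active} if
    \begin{equation}\label{e:active}
        |I|\geq\eta2^{-T}\qquad\text{and}\qquad|F\cap I|\leq\frac{\eta\eps}{\lambda}|I|.
    \end{equation}
    Given an active interval $I$, take $r=(1-2\eta)|I|/k$.
    Then $r\geq\eta2^{-T}/(2k)$ and $(k+\lambda)r\leq(1-\eta)|I|$, so Lemma~\ref{l:chain} applies to $F\cap I$.
    Since $n\leq3\lambda/(\eta\eps)$ in that lemma, we obtain an open interval $J(I)\subset I$ with
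    \begin{equation}\label{e:J}
        |F\cap J(I)|\geq(1-3\eta)\frac{\lambda}{k}|I|\qquad\text{and}\qquad|J(I)|\leq\frac{4\lambda}{\eta\eps}|F\cap J(I)|.
    \end{equation}

    We construct a tree of intervals whose root $(0,1)$ has generation $0$.
    The children of an active interval $I$ are the components of $I\setminus\overline{J(I)}$, and inactive intervals have no children.
    Every vertex has at most two children, and the windows $J(I)$ are pairwise disjoint.

    Fix $0\leq i<T$.
    Apart from finitely many points, the complement in $(0,1)$ of the active intervals of generation $i$ is covered by three families, each consisting of disjoint intervals.
    \begin{enumerate}
        \item The vertices of generation at most $i$ which fail the first condition in \eqref{e:active}.
            These are leaves of a binary tree, so there are at most $2^i$ of them, and their total length is at most $\eta$.
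        \item The vertices which fail the second condition in \eqref{e:active}.
            Their total length is at most $\lambda|F|/(\eta\eps)\leq\eta/5$.
        \item The windows $J(I)$.
            By \eqref{e:J}, their total length is at most $4\lambda|F|/(\eta\eps)\leq4\eta/5$.
    \end{enumerate}
    Thus the active intervals of generation $i$ have total length at least $1-2\eta$.
    Summing the first inequality in \eqref{e:J} over all active intervals of generation less than $T$ gives
    \begin{equation*}
        |F|\geq(1-2\eta)(1-3\eta)\frac{\lambda T}{k}\geq(1-5\eta)\frac{\lambda T}{k}.\qedhere
    \end{equation*}
\end{proof}

\subsection{Sparseness of sets without paths}
\begin{proposition}\label{p:sparse-path}
    Suppose that \eqref{e:range} holds, and fix $0<\eta<1/6$.
    For all large $k$ there are $b\in\N$ and $\sigma\in(0,1)$ with
    \begin{equation*}
        \frac{b}{\sigma}=\frac{1+o(1)}{1-6\eta}\cdot\frac{k}{\lambda}\qquad\text{and}\qquad b+\log(1/\sigma)=o(k/\lambda)
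    \end{equation*}
    such that every $E\subset\R$ which contains no $(1+\eps)$-copy of $[k]$ is $(b,\sigma)$-sparse.
\end{proposition}
\begin{proof}
    Write $\omega=\min\{\eps,1/\eps\}$, and note that $\omega\leq2/\lambda$ and $\omega\leq4\eps/\lambda^2$.
    Set
    \begin{equation*}
        T=\bigl\lceil\sqrt{k\omega\log k}\bigr\rceil,\qquad b=T+\Bigl\lceil\log_2\frac{8k\lambda}{\eta^2\eps}\Bigr\rceil,\qquad\sigma=(1-6\eta)\frac{\lambda T}{k}.
    \end{equation*}
    By \eqref{e:range}, we have $\log k=o(T)$ and $T=o(k\omega)$, and $\lambda/\eps\leq k$ for large $k$.
    Hence $b=(1+o(1))T$, and $b$ and $\sigma$ have the stated sizes.

    Let $F$ be the interior of the union of those members of $\D_b([0,1))$ which miss $E$.
    Every point of $(0,1)\setminus F$ is within distance $2^{-b}$ of a point of $E$.
    Write $\eps'=(1-\eta)\eps$ and $\lambda'=1+\eps'$.
    Suppose that $(0,1)\setminus F$ contains an $(r,\lambda')$-chain with $k$ points, where $r\geq\eta2^{-T}/(2k)$.
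    Moving its points into $E$ gives a sequence whose consecutive differences lie in $[(1-t)r,(\lambda'+t)r]$, where
    \begin{equation*}
        t=\frac{2^{1-b}}{r}\leq\frac{\eta\eps}{2\lambda}.
    \end{equation*}
    Since $\lambda'+t\leq\lambda(1-t)$, this sequence is a $(1+\eps)$-copy of $[k]$, a contradiction.

    We may therefore apply Proposition~\ref{p:block-path} with $\eps'$ and $\lambda'$ in place of $\eps$ and $\lambda$.
    Since $T=o(k\eps/\lambda^2)$, the second term in the minimum is the smaller one for large $k$.
    Thus $|F|\geq(1-5\eta)\lambda'T/k\geq\sigma$, as required.
\end{proof}

\section{Sharpness and proofs of the main results}
In this section, we construct large sets which contain no copies, and then deduce the theorems from the introduction.
We continue to write $\lambda=1+\eps$, where $\eps>0$ is arbitrary.

\subsection{Copies of grids fill a ball}
A bi-Lipschitz copy of a grid may bend, so it is not immediate that it cannot bend around a hole.
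We rule this out using Borsuk's theorem \cite[\S2.1]{Mat}: a continuous map from a closed ball in $\R^d$ centred at the origin to $\R^d$ which is odd on the boundary has a zero.
The same conclusion follows if the boundary map is homotopic in $\R^d\setminus\{0\}$ to an odd map.
\begin{lemma}\label{l:fill}
    Let $k\geq20d\lambda$ and let $f\colon[k]^d\to\R^d$ satisfy \eqref{e:copy}.
    Then there is a closed ball of radius $kr/4$, every point of which is within distance $d\lambda r$ of $f([k]^d)$.
\end{lemma}
\begin{proof}
    Extend $f$ to $\bar f\colon[1,k]^d\to\R^d$ so that on each unit cell it is affine in each variable separately.
    If $x'$ is a vertex of a cell containing $x$, then $\|x-x'\|\leq d$ and, by convexity, $\|\bar f(x)-f(x')\|\leq d\lambda r$.
    It therefore suffices to find a ball of radius $kr/4$ in the image of $\bar f$.
    The same estimates give
    \begin{equation*}
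        \|\bar f(x)-\bar f(y)\|\geq r(\|x-y\|-4d\lambda)\qquad\text{for all }x,y\in[1,k]^d.
    \end{equation*}
    Let $z$ be the centre of $[1,k]^d$ and let $R=(k-1)/2$.
    For $\|v\|=R$ and $0\leq t\leq1$, set
    \begin{equation*}
        H_t(v)=\bar f(z+v)-\bar f(z-tv).
    \end{equation*}
    Then $\|H_t(v)\|\geq r(R-4d\lambda)>kr/4$, and $H_1$ is odd.
    If $\|w\|\leq kr/4$, then $H_0-w$ is homotopic in $\R^d\setminus\{0\}$ to $H_0$, and hence to $H_1$.
    By Borsuk's theorem, $\bar f(z+v)=\bar f(z)+w$ for some $v$ with $\|v\|\leq R$.
\end{proof}

\subsection{Large sets which contain no copies}
The first example is a porous set of a standard type; see \cite{Luu} for the relation between porosity and Assouad dimension.
To count its points we use the Harris inequality \cite[Chapter~6]{AS}: for independent random bits, the probability of an intersection of increasing events is at least the product of their probabilities.
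\begin{example}\label{ex:runs}
    Let $k\geq32d^2\lambda$, and let $p\geq1$ be the largest integer with $2^p\leq k/(16d^2\lambda)$.
    Define
    \begin{equation*}
        E=\Bigl\{\sum_{i=1}^\infty2^{-i}w_i:w_i\in\{0,1\}^d\text{, and no $p$ consecutive $w_i$ are all zero}\Bigr\}.
    \end{equation*}
    For every $j\geq0$ and $v\in\Z^d$, the set $E$ misses $2^{-j}(v+(0,2^{-p})^d)$.
    Thus every dyadic cube of side $\ell\leq1$ contains a point at distance at least $2^{-p-1}\ell$ from $E$.

    Suppose that $f\colon[k]^d\to E$ satisfies \eqref{e:copy}.
    Since $E\subset[0,1]^d$, we have $kr\leq2d$.
    The ball given by Lemma~\ref{l:fill} contains a dyadic cube of side $\ell$, where $kr/(8d)<\ell\leq kr/(4d)\leq1$.
    It therefore contains a point whose distance from $E$ is at least $2^{-p-1}\ell>d\lambda r$, which is impossible.
    Hence $E$ contains no $(1+\eps)$-copy of $[k]^d$.

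    Now let $N\in\N$ and $n=\lceil\log_2N\rceil$.
    Call $x\in\{0,\ldots,2^n-1\}^d$ \emph{good} if no $p$ consecutive vectors among its $n$ binary digit vectors are all zero.
    If $x$ is good, then $2^{-n}(x+(1,\ldots,1))\in E$, so the set of good points also contains no copy.
    For uniformly distributed $x$, being good is an intersection of at most $n$ events of probability $1-2^{-pd}$, each increasing in the binary digits of $x$.
    The event $x\in[2^n-N,2^n)^d$ is increasing as well.
    By the Harris inequality, the proportion of good points in this cube is at least
    \begin{equation*}
        (1-2^{-pd})^n\geq2^{-2^{1-pd}n}.
    \end{equation*}
    This is at least $\delta$ whenever $n\leq2^{pd-1}\log_2(1/\delta)$.
    Moreover, taking $N=2^n$ shows that $E$ has a $2^{-n}$-separated subset with at least $2^{(d-2^{1-pd})n}$ points.
    Since $2^p\approx k/\lambda$, we conclude that
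    \begin{equation}\label{e:lower-grid}
        \lceil\log_2\GRID_d(1+\eps,k,\delta)\rceil\gtrsim(k/\lambda)^d\log(1/\delta)\quad\text{and}\quad d-s_d(k,\eps)\lesssim(\lambda/k)^d.
    \end{equation}
\end{example}
On the line we use Cantor sets, as Fraser--Saito--Yu \cite{FSaY} did for approximate progressions.
\begin{example}\label{ex:cantor}
    Suppose that $\gamma=\lambda/(k-1)<1$.
    Starting from $[N]$, we repeatedly split each block of $n\geq2$ consecutive integers.
    To do so, delete $\lfloor\gamma(n-1)\rfloor$ consecutive integers from its middle, leaving two non-empty blocks of size at most $\lceil n/2\rceil$.
    After $\lceil\log_2N\rceil$ rounds every block is a singleton, and the remaining set $E$ satisfies
    \begin{equation*}
        \#E\geq(1-\gamma)^{\lceil\log_2N\rceil}N.
    \end{equation*}

    Suppose that $f\colon[k]\to E$ satisfies \eqref{e:copy}, and consider the smallest block containing its image.
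    If this block has $n$ elements, then $n-1\geq(k-1)r$.
    For some $i$, the points $f(i)$ and $f(i+1)$ lie in different children of the block.
    Therefore
    \begin{equation*}
        \lambda r\geq|f(i+1)-f(i)|\geq\lfloor\gamma(n-1)\rfloor+1>\gamma(n-1)\geq\lambda r,
    \end{equation*}
    which is absurd.

    The same argument applies to the Cantor set in $[0,1]$ obtained by repeatedly removing the middle proportion $\gamma'$, for any $\gamma<\gamma'<1$.
    This set has dimension $\log2/\log(2/(1-\gamma'))$.
    We conclude that
    \begin{equation}\label{e:lower-path}
        \lceil\log_2\GRID_1(1+\eps,k,\delta)\rceil\geq\frac{\log(1/\delta)}{-\log(1-\gamma)}\quad\text{and}\quad s_1(k,\eps)\geq\frac{\log2}{\log2-\log(1-\gamma)}.
    \end{equation}
\end{example}

\subsection{Conclusion of the proofs}
If every set without a copy is $(b,\sigma)$-sparse, then Lemma~\ref{l:sparse} gives
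\begin{align}
    \log_2\GRID_d(1+\eps,k,\delta)&\leq\frac{b}{\sigma}\log(1/\delta)+(d+1)b+\log_2(1/\sigma)+1,\label{e:up-N}\\
    d-s_d(k,\eps)&\geq\frac{\sigma}{b\log2}.\label{e:up-s}
\end{align}
\begin{proof}[Proof of Theorem~\ref{it:grid} and Theorem~\ref{it:dim}\,\ref{im:dim-grid}]
    The bound \eqref{e:general} follows from Proposition~\ref{p:sparse-grid} and \eqref{e:up-N}.
    If $\eps\geq(\log k)^{1/d}/k$, then $\log(1/\eps)\leq\log k$ and $\eps^{-d}\log(1/\eps)\leq k^d$.
    This gives the upper bound in \eqref{e:main} and, by \eqref{e:up-s}, the estimate $d-s_d(k,\eps)\gtrsim k^{-d}$.
    The reverse inequalities hold for all $0<\eps\leq1$, by \eqref{e:lower-grid} and the trivial bound $\GRID_d(1+\eps,k,\delta)\geq k$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{it:path} and Theorem~\ref{it:dim}\,\ref{im:dim-path}]
    Insert the parameters from Proposition~\ref{p:sparse-path} into \eqref{e:up-N} and \eqref{e:up-s}.
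    Since $\eta>0$ is arbitrary and $\log(1/\delta)\geq\log2$, we obtain
    \begin{equation*}
        \log_2\GRID_1(1+\eps,k,\delta)\leq(1+o(1))\frac{k}{\lambda}\log(1/\delta)\quad\text{and}\quad1-s_1(k,\eps)\geq(1-o(1))\frac{\lambda}{k\log2}.
    \end{equation*}
    By \eqref{e:range}, $\gamma=\lambda/(k-1)$ tends to zero, so $-\log(1-\gamma)=(1+o(1))\lambda/k$.
    The matching bounds now follow from \eqref{e:lower-path}.
\end{proof}

\end{document}
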